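\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Aperiodic layered couplings and the rounding of first order transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random-cluster and Potts models whose couplings change from layer to layer according to a deterministic sequence. Simulations published in 1998 indicated that the paperfolding sequence destroys the first order transition of the planar Potts model. For every $q\geq1$ and every strength of the modulation, we prove that a topologically generic sequence in the paperfolding hull admits no phase coexistence at any temperature, and that every sequence in the hull has infinite correlation length at the self-dual point. For two-valued codings of irrational rotations we show that a first order transition can occur throughout the hull if and only if Kesten's arithmetic condition holds. For piecewise increasing quasiperiodic couplings we prove that there is no latent heat, for every frequency and in every dimension.
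\end{abstract}

\maketitle

\section{Introduction}
The $q$-state Potts model on the square lattice has a first order transition when $q>4$. At the transition the ordered and disordered phases coexist, the energy jumps, and the correlation length is finite \cite{DGHMT}. Such a transition is fragile. By a theorem of Aizenman and Wehr \cite{AW}, an arbitrarily small amount of independent randomness in the couplings removes the jump. This is called \emph{rounding}.

The couplings of a quasicrystal, or of an artificial multilayer, are neither periodic nor random, and one can ask which such modulations round a first order transition. Berche, Chatelain and Berche \cite{BCB,CBB} simulated the $8$-state model with layered couplings given by substitution sequences. They found that the transition stays first order for the Thue--Morse sequence, whose partial sums have bounded fluctuations, and becomes second order for the paperfolding sequence, whose fluctuations grow logarithmically. The argument of Aizenman and Wehr does not apply here: it rests on a central limit theorem, and these sequences have zero entropy.

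In this paper we prove rounding theorems for deterministic sequences. We regard the difference between the free energies of a slab with ordered and with disordered boundary conditions as a function of the word which describes the slab. This function is bounded and almost additive, so it behaves like the ergodic sum of a coboundary. On the other hand, its derivative in any one coupling measures the gap between the two phases. For many sequences these two facts force the gap to close.

\subsection{Statement of results}\label{sec:results}
We use the random-cluster representation, which is reviewed in \S\ref{sec:background}. Let $d\geq2$ and $q\geq1$. The edge $\{x,x+\mathbf e_k\}$ of $\Z^d$ is said to lie in \emph{layer} $x_1$. Fix couplings $0<J_0<J_1$. Given $\omega\in\{0,1\}^\Z$ and an inverse temperature $\beta>0$, each edge in layer $i$ receives the weight $\e^{\beta J_{\omega_i}}-1$. We denote by $\phi^0_{\omega,\beta}$ and $\phi^1_{\omega,\beta}$ the free and wired random-cluster measures with these edge weights and cluster weight $q$. Phase coexistence means that $\phi^0_{\omega,\beta}\neq\phi^1_{\omega,\beta}$.

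The sequence $\omega$ ranges over a subshift $\Omega\subset\{0,1\}^\Z$, called the \emph{hull}, with shift map $\sigma$. We always assume that $\Omega$ is minimal and uniquely ergodic. A property holds for \emph{generic} $\omega$ if it holds on a dense $G_\delta$ subset of $\Omega$.

\begin{definition}
An \emph{ordered pair} in $\Omega$ consists of two distinct sequences $\omega^-,\omega^+\in\Omega$ such that $\omega^-_i\leq\omega^+_i$ for all $i$.
\end{definition}

The paperfolding, three-folding and period doubling hulls all contain ordered pairs (see \S\ref{sec:ex}).

\begin{theorem}[Absence of coexistence]\label{thm:unique}
Suppose that $\Omega$ contains an ordered pair. Let $d\geq 2$, $q\geq1$ and $0<J_0<J_1$ be arbitrary.
\begin{enumerate}
\item For each $\beta>0$ we have $\phi^0_{\omega,\beta}=\phi^1_{\omega,\beta}$ for generic $\omega$.
\item If $d=2$, then for generic $\omega$ this equality holds for all $\beta>0$ at once.
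\end{enumerate}
\end{theorem}

For $d=2$, the \emph{self-dual point} $\beta_{sd}$ is defined by $(\e^{\beta J_0}-1)(\e^{\beta J_1}-1)=q$. Let $B_n=[-n,n]^d$ and
$$\pi_n(\omega)=\phi^0_{\omega,\beta_{sd}}(0\lra\partial B_n),\qquad
\bar\pi_n(\omega)=\liminf_{L\to\infty}\frac1L\sum_{i=0}^{L-1}\pi_n(\sigma^i\omega).$$
In the homogeneous model with $q>4$, this connection probability decays exponentially and the wired measure has an infinite cluster \cite{DGHMT}.

\begin{theorem}[Criticality for folding sequences]\label{thm:fold}
Let $\Omega$ be the paperfolding or the three-folding hull, and let $d=2$, $q\geq1$ and $0<J_0<J_1$.
\begin{enumerate}
\item For generic $\omega$ the spontaneous magnetization $\phi^1_{\omega,\beta_{sd}}(0\lra\infty)$ is zero.
\item For every $\omega\in\Omega$ the correlation length at $\beta_{sd}$ is infinite. More precisely,
$$\sup_{i\in\Z}\pi_n(\sigma^i\omega)\geq\frac1{2n}\ \text{ for all }n\geq1,
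\qquad\text{and}\qquad\limsup_{n\to\infty}n^2\,\bar\pi_n(\omega)>0.$$
\end{enumerate}
\end{theorem}

For a class of quasiperiodic couplings we obtain the full conclusion of the Aizenman--Wehr theorem. Let $\T=\R/\Z$. We call $J:\T\to(0,\infty)$ \emph{piecewise increasing} if $\T$ is divided into finitely many arcs, on each of which $J$ extends to a positive $C^1$ function on the closed arc with $J'\geq0$, and if $J'$ is not identically zero. The sawtooth $J(x)=1+\varepsilon\{x\}$, $\varepsilon>0$, is an example.

\begin{theorem}[Absence of latent heat]\label{thm:latent}
Let $d\geq2$ and $q\geq1$. Let $J$ be piecewise increasing, let $\alpha$ be irrational, and give layer $i$ the coupling $J(x+i\alpha)$. For each $\beta>0$ the free and wired measures coincide for almost every $x$. The energy per site in $B_n$ converges for every $x$ and all boundary conditions to one and the same continuous function of $\beta$.
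\end{theorem}

The next result goes in the other direction. For irrational $\alpha$ and $\gamma\in(0,1)$, let $\Omega_{\alpha,\gamma}$ be the closure of the set of sequences $\omega_i=\mathbf 1_{[0,\gamma)}(\{x+i\alpha\})$, $x\in\T$.

\begin{theorem}[Persistence of coexistence]\label{thm:persist}
Let $d=2$, and let $\Omega$ be the Thue--Morse hull or $\Omega_{\alpha,\gamma}$ with $\gamma\in\Z\alpha+\Z$. There is a $q_0(\Omega)$ with the following property. If $q\geq q_0$ and $1<J_1/J_0\leq1+1/\log q$, then there is a $\beta$ such that
$$\phi^0_{\omega,\beta}(e\text{ open})\leq\tfrac14,\qquad\phi^1_{\omega,\beta}(e\text{ open})\geq\tfrac34,\qquad\phi^0_{\omega,\beta}(0\lra\partial B_n)\leq4^{-n}$$
for all $\omega\in\Omega$, all edges $e$ and all $n\geq 1$. In the Thue--Morse case one can take $\beta=\beta_{sd}$.
\end{theorem}

For codings of rotations these theorems give a complete criterion, with no Diophantine assumption.

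\begin{corollary}\label{cor:kesten}
Let $d=2$, let $\alpha$ be irrational and let $\gamma\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item For some $q$, $J_0<J_1$ and $\beta$, we have $\phi^0_{\omega,\beta}\neq\phi^1_{\omega,\beta}$ for every $\omega\in\Omega_{\alpha,\gamma}$.
\item The sums $\sum_{i=0}^{n}(\omega_i-\gamma)$, $\omega\in\Omega_{\alpha,\gamma}$, are bounded.
\item $\gamma\in\Z\alpha+\Z$.
\end{enumerate}
\end{corollary}

\begin{remark}
These results have three limitations. Theorem \ref{thm:persist} requires $q$ to be large, whereas Theorems \ref{thm:unique}--\ref{thm:latent} include $q=8$. We do not treat sequences with unbounded fluctuations whose hull has no ordered pair. Finally, Theorem \ref{thm:unique} and Theorem \ref{thm:fold}(1) concern Baire category, and we have not proved them for almost every $\omega$. In particular the following is left open.
\end{remark}

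\begin{ques}
Is the free energy of the planar paperfolding model differentiable in $\beta$?
\end{ques}

\subsection{Context}
Rounding by randomness was predicted by Imry and Ma and by Imry and Wortis. It was proved in \cite{AW}, and for quantum systems in \cite{GAL}. From \cite{AW} we take the idea of comparing a boundary order bound on a free energy difference with the response of that difference to the couplings. We replace the probabilistic half of their argument by a version of the Gottschalk--Hedlund theorem \cite{GH} for almost additive functions.

For aperiodic couplings, Luck \cite{Luck} proposed a relevance criterion at continuous transitions in terms of the fluctuations of the sequence. The evidence that a similar criterion governs first order transitions is numerical \cite{BCB,CBB,GB}; see also the discussion in \cite{TI}. The rigorous results closest to ours concern stability. Koukiou, Petritis and Zahradn\'{\i}k \cite{KPZ} showed that low temperature phase diagrams survive small, smooth, Diophantine quasiperiodic perturbations. Gallone and Mastropietro \cite{GM} proved irrelevance of weak quasiperiodic disorder for the planar Ising model. At zero temperature, Mi\c{e}kisz \cite{Mi} related the stability of non-periodic ground states to bounds on pattern fluctuations. We know of no earlier proof that a deterministic modulation of the kind considered here destroys the first order transition of the Potts model.

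Several other ingredients have known sources. Testing a coboundary on two sequences which differ at one place is the dynamical route to Kesten's theorem \cite{Kesten,FKS}. Monotonicity in the phase, which drives Theorem \ref{thm:latent}, has been used as a substitute for randomness for Schr\"odinger operators \cite{JK}. Proposition \ref{prop:noncoex} adapts arguments of \cite{BK,GKR}. Theorem \ref{thm:persist} uses the large $q$ contour method \cite{LMMRS} with the truncation of Zahradn\'{\i}k \cite{Za}.

\subsection{Organization}
In \S\ref{sec:background} we collect the facts we need about subshifts and random-cluster measures. The free energy difference is introduced in \S\ref{sec:D}, and \S\ref{sec:cob} contains the two coboundary lemmas. In \S\ref{sec:round} we apply them in any dimension, and in \S\ref{sec:plane} we draw the planar consequences. Theorem \ref{thm:persist} is proved in \S\ref{sec:persist}. Specific sequences are treated in \S\ref{sec:ex}.

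\section{Subshifts and random-cluster measures}\label{sec:background}
\subsection{Subshifts}
The \emph{language} $\mathcal L$ of $\Omega$ is the set of non-empty words which occur in its elements. By minimality, each word of $\mathcal L$ occurs in each $\omega\in\Omega$ with bounded gaps, and each shift-invariant Borel set is meagre or has meagre complement. Recall also that a semicontinuous function on $\Omega$ is continuous at generic points.

\begin{lemma}\label{lem:baire}
Let $f:\Omega\to[0,\infty)$ be Borel, and suppose that $\{f>0\}$ is not meagre. Then there is a $c>0$ such that, for generic $\omega$, the set $\{i:f(\sigma^i\omega)\geq c\}$ has bounded gaps in $\Z$.
\end{lemma}
\begin{proof}
For some $c>0$ the set $\{f\geq c\}$ is not meagre, so it contains $U\setminus M$ with $U$ open and non-empty and $M$ meagre. A generic orbit avoids $M$, and every orbit visits $U$ with bounded gaps.
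\end{proof}

\subsection{Random-cluster measures}
A configuration is identified with its set of open edges. Let $E$ be a finite set of edges, $V(E)$ its set of endpoints, and $\partial E$ the set of vertices incident both to $E$ and to its complement. Let $h=(h_e)$ be a bounded family of real numbers and $\xi$ a configuration outside $E$. The random-cluster measure is
$$\phi^\xi_{E,h}(\eta)\ \propto\ \e^{h(\eta)}q^{k^\xi(\eta)},\qquad\eta\subset E,$$
where $h(\eta)=\sum_{e\in\eta}h_e$ and $k^\xi(\eta)$ counts the finite clusters of $\eta\cup\xi$ which meet $V(E)$. The free and wired boundary conditions $\xi=0$ and $\xi=1$ have all outside edges closed and open, respectively. A sequence $h\in\ell^\infty(\Z)$ defines such a family by $h_e=h_i$ for $e$ in layer $i$. In \S\ref{sec:results} we have $h_i=\log(\e^{\beta J_{\omega_i}}-1)$. We write $\phi(e)$ for the probability that $e$ is open, and omit $h$ or $\beta$ when it is fixed.

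We use the following standard facts \cite[Chapters 3, 4 and 6]{Gr}. Their proofs do not require $h$ to be constant.
\begin{enumerate}
\item[(F1)] Given the configuration on $E\setminus E'$, the law on $E'$ is the random-cluster measure with the induced boundary condition. The measures $\phi^\xi_{E,h}$ satisfy the FKG inequality and increase stochastically with $\xi$ and $h$. As $E$ grows, $\phi^0_{E,h}$ increases to a limit $\phi^0_h$ and $\phi^1_{E,h}$ decreases to a limit $\phi^1_h\geq\phi^0_h$.
\item[(F2)] Given all other edges, $e$ is open with probability $\e^{h_e}/(1+\e^{h_e})$ if opening it does not change $k^\xi$, and with probability $\e^{h_e}/(q+\e^{h_e})$ otherwise. The density of $\phi^\xi_{E,h}$ with respect to $\phi^0_{E,h}$, or to $\phi^1_{E,h}$, lies between $q^{-|\partial E|}$ and $q^{|\partial E|}$.
\item[(F3)] The measures $\phi^0_h$ and $\phi^1_h$ satisfy the FKG inequality, have finite energy, are tail trivial, and are invariant under the lattice symmetries which preserve $h$. If $\phi^1_h$ has no infinite cluster, then $\phi^0_h=\phi^1_h$.
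\item[(F4)] For $d=2$, planar duality exchanges free and wired measures and replaces $h_e$ by $\log q-h_e$. In particular, if $\phi^0_h$ has no infinite dual cluster, then $\phi^0_h=\phi^1_h$.
\end{enumerate}

We normalize the partition functions by
$$Z^0_E=1/\phi^0_E(\text{all edges closed}),\qquad Z^1_E=1/\phi^1_E(\text{all edges open}).$$
By (F1), for $E'\subset E$,
\begin{equation}\label{eqn:ratio}
Z^0_{E'}/Z^0_E=\phi^0_E(E\setminus E'\text{ closed}),\qquad Z^1_{E'}/Z^1_E=\phi^1_E(E\setminus E'\text{ open}).
\end{equation}

\begin{lemma}\label{lem:oneedge}
If $\phi^0_h(e)=\phi^1_h(e)$ for one edge $e$, then $\phi^0_h=\phi^1_h$.
\end{lemma}
\begin{proof}
We may assume that $q>1$. Let $e$ and $e'$ be perpendicular edges with a common endpoint $v$, and let $E$ be a large box. Take a coupling $\eta^0\subset\eta^1$ of $\phi^0_E$ and $\phi^1_E$. Resampling one edge in both configurations, from the conditional laws (F2) and with a common uniform variable, preserves the marginals and the inclusion.

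Suppose that $e'\in\eta^1\setminus\eta^0$. Resample the other two sides of the unit square spanned by $e$ and $e'$, and the edges at $v$ other than $e$ and $e'$. With probability bounded below, the former become open and the latter become closed in both configurations. The endpoints of $e$ are then joined in $\eta^1\setminus\{e\}$ but not in $\eta^0\setminus\{e\}$. Resampling $e$ now puts it in $\eta^1\setminus\eta^0$ with probability bounded below. Hence
$$\phi^1_E(e)-\phi^0_E(e)\geq c\,\big(\phi^1_E(e')-\phi^0_E(e')\big)$$
with $c>0$ independent of $E$. So equality in the limit passes from $e$ to $e'$, and then to every edge. Two stochastically ordered measures with the same one-edge marginals coincide.
\end{proof}

\section{The free energy difference}\label{sec:D}
Let $w=(h_a,\dots,h_b)$ be a word of real numbers. Let $E=E_N(w)$ be the set of edges $\{x,x+\mathbf e_k\}$ with $1\leq k\leq d$ and $x\in[a,b]\times[1,N]^{d-1}$, and put
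$$D_N(w)=N^{1-d}\log\frac{\phi^0_E(\varnothing)}{\phi^1_E(\varnothing)},\qquad F_N(w)=N^{1-d}\log(Z^0_EZ^1_E),$$
where $\varnothing$ is the configuration with all edges closed. For words of a given length, these functions are Lipschitz and bounded at the zero word, uniformly in $N$. We fix a subsequence along which they converge for all words, and call the limits $D$ and $F$.

For a function $f$ on words, and words $x,z,y$ with $z$ non-empty, let
$$\Box f(x,z,y)=f(xzy)-f(xz)-f(zy)+f(z).$$
This measures the failure of $f$ to be additive. For $h\in\ell^\infty(\Z)$, define the gap between the phases in layer $i$ by
$$\delta_i(h)=\sum_{k=1}^d(\phi^1_h-\phi^0_h)\big(\{i\mathbf e_1,i\mathbf e_1+\mathbf e_k\}\big)\geq0.$$

\begin{proposition}\label{prop:D}
The functions $D$ and $F$ have the following properties.
\begin{enumerate}
\item $0\leq D\leq2\log q$.
\item $|\Box D|\leq\Box F\leq4\log q$.
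\item Let $h^t\in\ell^\infty(\Z)$, $0\leq t\leq T$, have coordinates which are measurable in $t$. Suppose that $t\mapsto h^t_i$ is $C^1$ and non-decreasing for $a\leq i\leq b$. Then
$$D(h^T_{[a,b]})-D(h^0_{[a,b]})\geq\int_0^T\sum_{i=a}^b\dot h^t_i\,\delta_i(h^t)\,dt.$$
\end{enumerate}
\end{proposition}
\begin{proof}
For a fixed word, $|\partial E_N(w)|=2N^{d-1}+O(N^{d-2})$. So (1) follows from (F1) and (F2).

For (2), let $E=E_N(xzy)$, and let $X,Y\subset E$ be the sets of edges in the layers occupied by $x$ and $y$. By (\ref{eqn:ratio}),
$$\Box\log Z^0(x,z,y)=\log\frac{\phi^0_E(X\cup Y\text{ closed})}{\phi^0_E(X\text{ closed})\,\phi^0_E(Y\text{ closed})}
=\log\frac{\phi^0_{E\setminus Y}(X\text{ closed})}{\phi^0_E(X\text{ closed})}.$$
This is non-negative by the FKG inequality. It is at most $|\partial(E\setminus Y)|\log q$ by (F1) and (F2). The same bounds hold for $\Box\log Z^1$, with ``open'' in place of ``closed''. Moreover, for any word $w$ and $E=E_N(w)$,
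$$N^{d-1}D_N(w)=\log Z^1_E-\log Z^0_E+h(E)-k^1(\varnothing)\log q,$$
where $k^1(\varnothing)=(b-a)(N-1)^{d-1}$. The last two terms are annihilated by $\Box$. Thus $\Box D_N$ is the difference, and $\Box F_N$ is the sum, of two numbers in $[0,2\log q+o(1)]$. This proves (2).

Finally, $\partial_{h_e}\log\phi^\xi_{E,h}(\varnothing)=-\phi^\xi_{E,h}(e)$. By (F1),
$$\frac d{dt}D_N(h^t_{[a,b]})=N^{1-d}\sum_{e\in E}\dot h^t_e\big(\phi^1_{E,h^t}(e)-\phi^0_{E,h^t}(e)\big)\geq\sum_{i=a}^b\dot h^t_i\,\delta_i(h^t).$$
Integrating and passing to the limit gives (3).
\end{proof}

\section{Almost additive functions and coboundaries}\label{sec:cob}
The sum of a continuous coboundary along a word is nearly determined by the two ends of the word. In this section we show that properties (1) and (2) of Proposition \ref{prop:D} suffice for a similar conclusion.

\subsection{The topological case}
\begin{lemma}\label{lem:GH}
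Let $\mathcal L$ be the language of a minimal subshift. Let $D,F:\mathcal L\to\R$, with $D$ bounded and $|\Box D(x,z,y)|\leq\Box F(x,z,y)\leq C$ whenever $xzy\in\mathcal L$. For every $\varepsilon>0$ there is a word $W\in\mathcal L$ such that
$$|D(w)-D(W)|\leq5\varepsilon$$
for every $w\in\mathcal L$ which begins and ends with $W$.
\end{lemma}
\begin{proof}
Expanding the definition gives
$$\Box F(x'x,z,yy')=\Box F(x,z,y)+\Box F(x',xz,y)+\Box F(x,zy,y')+\Box F(x',xzy,y'),$$
and all the terms are non-negative. Choose $u=xzy\in\mathcal L$ with $\Box F(x,z,y)>\sup\Box F-\varepsilon$. Then
\begin{equation}\label{eqn:sync}
|\Box D(x',u,y')|\leq\varepsilon\qquad\text{whenever }x'uy'\in\mathcal L.
\end{equation}

For words $w\in\mathcal L$ which begin and end with $u$, let $c(w)=D(w)-D(u)$. Fix $\omega$ in the subshift. If $u$ occurs in $\omega$ at positions $i\leq j$, write $c(i,j)=c(\omega_{[i,j+|u|)})$. By (\ref{eqn:sync}), any three occurrences $i\leq j\leq k$ satisfy
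\begin{equation}\label{eqn:quasi}
|c(i,k)-c(i,j)-c(j,k)|\leq\varepsilon.
\end{equation}
Choose words $u_\pm$ with $c(u_+)>\sup c-\varepsilon$ and $c(u_-)<\inf c+\varepsilon$. By minimality there is a $W\in\mathcal L$ which begins and ends with $u$ and contains both $u_+$ and $u_-$.

Suppose that $W$ occurs at positions $i\leq j$, and let $s$ be the offset of $u_+$ in $W$. Apply (\ref{eqn:quasi}) to the positions $i+s$, $j+s$ and the final $u$ of the second copy of $u_+$. This gives $c(i+s,j+s)+c(u_+)\leq\sup c+\varepsilon$, and so
$$c(i+s,j+s)\leq2\varepsilon.$$
Now split $c(i,j+s)$ once at $j$ and once at $i+s$. Since $c(i,i+s)=c(j,j+s)$, we get $|c(i,j)-c(i+s,j+s)|\leq2\varepsilon$. Hence $c(i,j)\leq4\varepsilon$. The same argument with $u_-$ gives $c(i,j)\geq-4\varepsilon$.

Every $w$ as in the statement is of the form $\omega_{[i,j+|W|)}$ with such $i$ and $j$. By (\ref{eqn:quasi}) we have $|c(w)-c(i,j)-c(W)|\leq\varepsilon$, and the lemma follows.
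\end{proof}

\subsection{The measurable case}
Let $S$ be an invertible measure-preserving transformation of a probability space and let $h$ be a bounded measurable function. With $D$ and $F$ as in \S\ref{sec:D}, put $D_{a,b}(x)=D(h(S^ax),\dots,h(S^bx))$, and define $F_{a,b}$ in the same way.

\begin{lemma}\label{lem:meas}
There are $A,B\in L^2$ such that $\|D_{0,n}-A-B\circ S^n\|_1\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $a_j=\int(F_{0,j+1}-F_{0,j})$. By invariance of the measure and Proposition \ref{prop:D}(2), for $s,t\geq1$,
\begin{equation}\label{eqn:tail}
\|D_{-s,n+t}-D_{-s,n}-D_{0,n+t}+D_{0,n}\|_1\leq\sum_{j=n}^{n+s-1}(a_{j+t}-a_j)\leq4\log q.
\end{equation}
Taking $s=1$ shows that $a_j$ increases to a finite limit $a$. Letting $t$ and then $s$ tend to infinity shows that $\sum_j(a-a_j)<\infty$. So the left side of (\ref{eqn:tail}) is at most $\varepsilon_n=\sum_{j\geq n}(a-a_j)$, which tends to zero.

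The averages of $D_{0,t}$, $D_{-s,0}$ and $D_{-s,t}$ over $1\leq s,t\leq M$ are uniformly bounded. Along a subsequence of $M$ they converge weakly in $L^2$, say to $A_1$, $B$ and $A_2$. Shifting the range of $s$ or $t$ by $n$ changes these averages by $O(n/M)$, and $D_{-s,n}=D_{-s-n,0}\circ S^n$. Averaging (\ref{eqn:tail}) and passing to the weak limit therefore gives
$$\|D_{0,n}-(A_1-A_2)-B\circ S^n\|_1\leq\varepsilon_n.\qedhere$$
\end{proof}

\section{Rounding}\label{sec:round}
\subsection{Ordered pairs: Proof of Theorem \ref{thm:unique}(1)}
Fix $\beta$. We regard $D$ and $F$ as functions on $\mathcal L$ by replacing the letter $a$ with $\log(\e^{\beta J_a}-1)$. Let $\omega^-\leq\omega^+$ be an ordered pair, shifted so that $\omega^-_0\neq\omega^+_0$. Let $h^-\leq h^+$ be the corresponding elements of $\ell^\infty(\Z)$, and let $h^t=(1-t)h^-+th^+$.

By unique ergodicity the letter $1$ has the same frequency in $\omega^-$ and $\omega^+$, on each half-line. Since $\omega^-\leq\omega^+$, the two sequences differ on a set of density zero. Hence they agree on arbitrarily long intervals on each side of the origin. By minimality,
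\begin{itemize}
\item[($*$)] every word of $\mathcal L$ occurs at a common position in $\omega^-$ and $\omega^+$, arbitrarily far to the left and arbitrarily far to the right.
\end{itemize}

Given $\varepsilon>0$, take $W$ from Lemma \ref{lem:GH}. By ($*$) there are $a<0<b$ such that both $\omega^-_{[a,b]}$ and $\omega^+_{[a,b]}$ begin and end with $W$. All terms in Proposition \ref{prop:D}(3) are non-negative, so
$$(h^+_0-h^-_0)\int_0^1\delta_0(h^t)\,dt\leq D(\omega^+_{[a,b]})-D(\omega^-_{[a,b]})\leq10\varepsilon.$$
The left side does not depend on $\varepsilon$. Therefore $\delta_0(h^t)=0$ for some $t$. By Lemma \ref{lem:oneedge} and (F1),
\begin{equation}\label{eqn:key}
\phi^1_{\omega^-}\leq\phi^1_{h^t}=\phi^0_{h^t}\leq\phi^0_{\omega^+}.
\end{equation}

Fix an edge $e$. The functions $f^1(\omega)=\phi^1_\omega(e)$ and $f^0(\omega)=\phi^0_\omega(e)$ are monotone limits of continuous functions, so both are continuous at a generic $\omega$. For such an $\omega$, ($*$) provides integers $n_k$ with $\sigma^{n_k}\omega^-\to\omega$ and $\sigma^{n_k}\omega^+\to\omega$. By (\ref{eqn:key}),
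$$f^1(\omega)=\lim_k f^1(\sigma^{n_k}\omega^-)\leq\lim_k f^0(\sigma^{n_k}\omega^+)=f^0(\omega).$$
The reverse inequality always holds, so $\phi^0_\omega=\phi^1_\omega$ by Lemma \ref{lem:oneedge}.\qed

\subsection{Piecewise increasing couplings: Proof of Theorem \ref{thm:latent}}
Fix $\beta$, and let $h(x)=\log(\e^{\beta J(x)}-1)$ and $Sx=x+\alpha$. Let $\delta(x)$ be the value of $\delta_0$ at the sequence $(h(S^ix))_{i\in\Z}$, and put $\psi=h'\delta\geq0$. Suppose that the arcs in the definition of $J$ have $K$ endpoints in total, and set $t_n=1/(2K(n+1))$.

Translations of $\T$ commute with $S$ and act continuously on $L^1$. Hence Lemma \ref{lem:meas} gives
\begin{equation}\label{eqn:small}
\int_\T|D_{0,n}(x+t_n)-D_{0,n}(x)|\,dx\longrightarrow0.
\end{equation}
Let $X_n$ be the set of $x$ for which none of the arcs $[S^ix,S^ix+t_n]$, $0\leq i\leq n$, contains one of the $K$ endpoints. Its measure is at least $1/2$. For $x\in X_n$, Proposition \ref{prop:D}(3) gives
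$$D_{0,n}(x+t_n)-D_{0,n}(x)\geq\int_0^{t_n}\sum_{i=0}^n\psi(x+t+i\alpha)\,dt.$$
By the mean ergodic theorem, the right side converges in $L^1(\T)$ to the constant $\frac1{2K}\int\psi$. With (\ref{eqn:small}) this forces $\int\psi=0$. So $\delta$ vanishes on a set of positive measure, and there the free and wired measures agree by Lemma \ref{lem:oneedge}. The set where they agree is $S$-invariant, so it has full measure.

Up to sign, the energy per site in $B_n$ is
$$U_n=|B_n|^{-1}\sum_{e\subset B_n}(\partial_\beta h_e)\,\phi^\xi_{B_n}(e).$$
For $s\in\{0,1\}$ and $r\geq1$, let
$$u^s_r(\beta)=\int_\T\partial_\beta h(x)\sum_{k=1}^d\phi^s_{B_r,x,\beta}(\{0,\mathbf e_k\})\,dx.$$
The integrand is piecewise continuous in $x$. By (F1) and equidistribution, all limit points of $U_n$ lie in $[u^0_r,u^1_r]$, for every $x$ and all boundary conditions. The functions $u^s_r$ are continuous in $\beta$. As $r\to\infty$, $u^0_r$ increases and $u^1_r$ decreases, and by the first part of the proof they have the same limit. This limit is both lower and upper semicontinuous in $\beta$, hence continuous.\qed

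\section{The planar model}\label{sec:plane}
From now on $d=2$. We say that a measure \emph{percolates} if it has an infinite cluster almost surely.

\subsection{Primal and dual clusters: Proof of Theorem \ref{thm:unique}(2)}
\begin{proposition}\label{prop:noncoex}
Fix $\beta$. For generic $\omega$, if $\phi^1_\omega$ percolates then it has no infinite dual cluster.
\end{proposition}
\begin{proof}
By (F3), $\phi^1_\omega$ is ergodic under vertical translations and has finite energy. So the number of infinite clusters is almost surely a constant in $\{0,1,\infty\}$. Suppose that it is $\infty$ for a non-meagre set of $\omega$. By finite energy, the origin is then a trifurcation point with positive probability, for a non-meagre set of $\omega$. By Lemma \ref{lem:baire} there is an $\omega$ for which the expected number of trifurcation points in $B_n$ is of order $n^2$. This is impossible, since their number is always $O(n)$ \cite{BK}. Thus generically there is at most one infinite cluster.

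We may assume that $\phi^1_\omega$ percolates for a non-meagre set of $\omega$. By Lemma \ref{lem:baire} there is a $c>0$ such that, for generic $\omega$, the measure $\phi=\phi^1_\omega$ has a unique infinite cluster and $\phi(x\lra\infty)\geq c$ for points $x$ arbitrarily far out on both halves of the horizontal axis.

Fix $n$. By finite energy, closing all edges which meet $B_n$ still leaves exactly one infinite cluster. It contains all but finitely many vertices of the original one. By the FKG inequality we can therefore find points $x$ and $y$ on the horizontal axis, on opposite sides of $B_n$, which are joined by an open path avoiding $B_n$ with probability at least $c^2/2$.

Along such a path from $x$ to $y$, the argument changes by an odd multiple of $\pi$. Reflection in the horizontal axis preserves $\phi$ and reverses the sign of this change. So each sign is realized with probability at least $c^2/4$. Both events are increasing, so they occur together with probability at least $c^4/16$. In that case there is a closed walk of open edges outside $B_n$ with non-zero winding number, and no infinite dual path starts inside $B_n$. Letting $n\to\infty$, the probability that there is no infinite dual cluster is at least $c^4/16$. By tail triviality it is one.
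\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(2)]
The set $P_\beta$ of those $\omega$ for which $\phi^1_{\omega,\beta}$ percolates is Borel and shift-invariant, and it increases with $\beta$. Let $\beta_c=\sup\{\beta:P_\beta\text{ is meagre}\}$. Comparison with Bernoulli percolation shows that $0<\beta_c<\infty$. A generic $\omega$ has the following properties. It satisfies Theorem \ref{thm:unique}(1) and Proposition \ref{prop:noncoex} at $\beta_c$ and at every rational $\beta'$. It lies in $P_{\beta'}$ for rational $\beta'>\beta_c$, and outside $P_{\beta'}$ for rational $\beta'<\beta_c$.

Take such an $\omega$. If $\beta<\beta_c$, then $\phi^1_{\omega,\beta}$ does not percolate, and (F3) applies. If $\beta>\beta_c$, choose a rational $\beta'\in(\beta_c,\beta)$. The measure $\phi^0_{\omega,\beta'}=\phi^1_{\omega,\beta'}$ has no infinite dual cluster. By monotonicity neither has $\phi^0_{\omega,\beta}$, and (F4) applies.
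\end{proof}

\subsection{The self-dual point: Proof of Theorem \ref{thm:fold}}\label{subsec:sd}
Define $\omega^\dagger_i=1-\omega_{-i}$. The isometry
$$\iota(x_1,x_2)=(\tfrac12-x_1,\ x_2+\tfrac12)$$
maps $\Z^2$ onto its dual lattice. It takes the edges of layer $i$ to the dual edges which cross the edges of layer $-i$. At $\beta_{sd}$ the map $h\mapsto\log q-h$ exchanges the two values of $h$. So by (F4),
\begin{equation}\label{eqn:dual}
\text{the dual of }\phi^s_\omega\text{ is the image of }\phi^{1-s}_{\omega^\dagger}\text{ under }\iota,\qquad s\in\{0,1\}.
\end{equation}
We use three properties of the folding hulls, which are checked in \S\ref{subsec:fold}. They contain ordered pairs, they are invariant under $\dagger$, and each word of length $n$ in their language recurs with gaps at most $Cn$.

Suppose that $P_{\beta_{sd}}$ is not meagre. Since $\dagger$ is a homeomorphism, for generic $\omega$ both $\omega$ and $\omega^\dagger$ lie in $P_{\beta_{sd}}$. Then $\phi^1_\omega$ has an infinite cluster, and by (\ref{eqn:dual}) $\phi^0_\omega$ has an infinite dual cluster. This contradicts Theorem \ref{thm:unique}(1) and Proposition \ref{prop:noncoex}, and proves (1).

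For (2), first take an $\omega$ with $\phi^0_\omega=\phi^1_\omega$. The rectangle $[0,n]\times[0,n-1]$ is crossed either horizontally by an open path or vertically by a dual open path. In each case there are $n$ possible starting points, and the path travels a distance $n$. By (\ref{eqn:dual}) we get $1\leq2n\sup_\Omega\pi_n$. The function $\pi_n$ is lower semicontinuous and every orbit is dense, so its supremum along any orbit equals $\sup_\Omega\pi_n$. This is the first bound.

Let $p_n=\max_{\omega\in\Omega}\phi^0_{B_{2n},\omega}(0\lra\partial B_n)$. In a free measure on a finite set, condition on the set of vertices of $B_{2n}$ which are not connected to $\partial B_{2n}$. The law inside this set is again a free measure, and it is dominated by $\phi^0_{B_{2n},\omega}$. Hence the probability that $0$ is connected to $\partial B_n$ but not to $\partial B_{2n}$ is at most $p_n$. Summing over dyadic scales and passing to infinite volume, we obtain
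$$\frac1{2n}\leq\sup_\Omega\pi_n\leq\sum_{k\geq0}p_{2^kn}.$$
It follows that $\limsup np_n\geq1/4$. The maximum defining $p_n$ is attained on a word of length $4n+1$, which recurs with gaps $O(n)$. Since $\phi^0_\omega\geq\phi^0_{B_{2n},\omega}$, we have $\bar\pi_n(\omega)\geq cp_n/n$ for every $\omega$, with $c>0$ independent of $n$. This gives the second bound.\qed

\section{Sequences with bounded fluctuations}\label{sec:persist}
In this section we prove Theorem \ref{thm:persist}. Write $h_e=\frac12\log q+b_e$, and let $b_0<b_1$ be the values of $b$ for the two letters. We let $\beta$ range over the interval $I$ on which $-2\leq b_0\leq1$. For large $q$, the assumption on $J_1/J_0$ gives $b_1-b_0\leq1$ on $I$. So $|b|\leq2$ on $I$, with $b\leq-1$ at the left endpoint and $b\geq1$ at the right endpoint. The point $\beta_{sd}$, where $b_0=-b_1$, lies in $I$. Constants $C$ may depend on $\Omega$, but not on $q$.

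\subsection{Droplets}
By definition,
\begin{equation}\label{eqn:Z0}
Z^0_E=\sum_{\eta\subset E}\ \prod_{\Gamma}w(\Gamma),\qquad w(\Gamma)=\e^{b(\Gamma)}q^{1-\|\Gamma\|/4},
\end{equation}
where $\Gamma$ runs over the components of $\eta$ with at least one edge, and $\|\Gamma\|=4|V(\Gamma)|-2|\Gamma|$. The number $\|\Gamma\|$ counts the pairs formed by a vertex of $\Gamma$ and an incident edge outside $\Gamma$. It is at least $6$, so $q^{1-\|\Gamma\|/4}\leq q^{-\|\Gamma\|/12}$. By (F4), $Z^1_E$ is given by the same formula for the dual set $E^*$, with $-b$ in place of $b$.

A finite set of edges is \emph{filled} if it contains every edge which lies inside one of its cycles. A \emph{droplet} is a non-empty, connected, filled set $\Gamma$. Its \emph{rim} is the set of its edges which border its unbounded face. The rim is connected and determines $\Gamma$. Let $\Gamma^\circ$ be the set of the other edges of $\Gamma$, and let $\Gamma^{\circ\circ}$ be the set of edges of $\Gamma$ with no endpoint on the rim. Both $\Gamma^{\circ\circ}$ and $(\Gamma^\circ)^*$ are filled, because the closure of the unbounded face of $\Gamma$ lies outside each of their cycles.

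Each rim edge is a side of a unit square which has a side outside $\Gamma$. It follows that the rim has at most $6\|\Gamma\|$ edges, and so $|\Gamma\setminus\Gamma^{\circ\circ}|\leq C\|\Gamma\|$. Also $\diam\Gamma\leq\|\Gamma\|$, with diameters taken in the maximum norm. Consequently at most $C^n$ droplets with $\|\Gamma\|=n$ contain a given vertex.

Let $E$ be filled. In (\ref{eqn:Z0}), fill in those components which are not enclosed by another one. This produces vertex-disjoint droplets in $E$, which we call \emph{outer}. The configurations with given outer droplets are those which contain their rims and are contained in their union. Summing over the edges of $\Gamma^\circ$ gives an outer droplet $\Gamma$ the weight
$$w(\Gamma)Z^1_{\Gamma^\circ}=K(\Gamma)Z^0_{\Gamma^{\circ\circ}},\qquad\text{where}\quad K(\Gamma)=w(\Gamma)\frac{Z^1_{\Gamma^\circ}}{Z^0_{\Gamma^{\circ\circ}}}.$$
Call two droplets \emph{compatible} if their rims have no common vertex. Then either they are vertex-disjoint, or one lies in the set $\Gamma^{\circ\circ}$ of the other. Expanding $Z^0_{\Gamma^{\circ\circ}}$ in the same way and iterating, we get
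\begin{equation}\label{eqn:polymer}
Z^0_E=\sum_{\mathcal F}\prod_{\Gamma\in\mathcal F}K(\Gamma),\qquad\phi^0_E(\Gamma\text{ is an outer droplet})\leq K(\Gamma),
\end{equation}
where $\mathcal F$ runs over the pairwise compatible families of droplets in $E$. All of this applies equally to dual droplets and $Z^1$.

\subsection{Truncated free energies}
Let $\tau$ be a large absolute constant, and put $\tilde K(\Gamma)=\min(K(\Gamma),\e^{-\tau\|\Gamma\|})$. Let $\tilde Z^0_E$ be the sum in (\ref{eqn:polymer}) with $\tilde K$ in place of $K$. Writing $\nsim$ for incompatibility, the counting bound gives
$$\sum_{\Gamma'\nsim\Gamma}\tilde K(\Gamma')\,\e^{4\|\Gamma'\|}\leq\|\Gamma\|.$$
Under this condition, the theorem of Koteck\'y and Preiss \cite{KP} states that $\log\tilde Z^0_E=\sum_{\mathcal C}\Phi(\mathcal C)$. Here $\mathcal C$ runs over the sets of droplets in $E$ which are connected under $\nsim$, the number $\Phi(\mathcal C)$ is a continuous function of the weights of the members of $\mathcal C$, and
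$$\sum_{\mathcal C\nsim\Gamma}|\Phi(\mathcal C)|\,\e^{3\|\mathcal C\|}\leq\|\Gamma\|,\qquad\|\mathcal C\|=\sum_{\Gamma'\in\mathcal C}\|\Gamma'\|.$$
Let $\Psi(X)$ be the sum of $\Phi(\mathcal C)$ over those $\mathcal C$ whose union is the edge set $X$. Such an $X$ is connected and $\diam X\leq\|\mathcal C\|$. If $e\in X$, then $\mathcal C$ is incompatible with one of the first $\|\mathcal C\|+1$ one-edge droplets on a horizontal ray from an endpoint of $e$. Therefore
\begin{equation}\label{eqn:KP}
\sum_{X\ni e}|\Psi(X)|\,\e^{\diam X}\leq\sum_{s\geq6}6(s+1)\e^{-2s}\leq\frac14.
\end{equation}
Put $g^0(e)=\sum_{X\ni e}\Psi(X)/|X|$. Define $\tilde Z^1_E$ and $g^1(e)$ in the same way from dual droplets. By (\ref{eqn:KP}), for $s\in\{0,1\}$,
\begin{equation}\label{eqn:bulk}
|g^s|\leq\tfrac14,\qquad\Big|\log\tilde Z^s_E-\sum_{e\in E}g^s(e)\Big|\leq C|\partial E|.
\end{equation}

Let $g=b+g^1-g^0$, and let $G(\omega)=g(\{0,\mathbf e_1\})+g(\{0,\mathbf e_2\})$. Sorting the sets $X$ by diameter, we can write $G=\sum_{n\geq0}G_n$. Here $G_0(\omega)=2b_{\omega_0}$, the function $G_n$ depends only on $\omega_{[-n,n]}$, and $\|G_n\|_\infty\leq C\e^{-n}$.

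\begin{lemma}\label{lem:bounded}
There is a $\beta\in I$ such that $\big|\sum_{i=0}^{L}G(\sigma^i\omega)\big|\leq C$ for all $L\geq0$ and $\omega\in\Omega$. In the Thue--Morse case one can take $\beta=\beta_{sd}$.
\end{lemma}
\begin{proof}
Let $\Omega=\Omega_{\alpha,\gamma}$ with $\gamma=\{k\alpha\}$. The mean of $G$ is continuous in $\beta$. It is negative at the left endpoint of $I$ and positive at the right one, so we can choose $\beta$ where it vanishes. As a function of the phase $x$, $G_n$ is a step function whose jumps lie among the points $j\alpha$ with $|j|\leq n+|k|$. For an arc of length $\{m\alpha\}$, the indicator minus its mean is a translate of $\{x-m\alpha\}-\{x\}$. Its ergodic sums telescope, and are bounded by $|m|$. So the ergodic sums of $G_n-\int G_n$ are bounded by $C(n+|k|)^2\e^{-n}$. We conclude by summing over $n$.

Now let $\Omega$ be the hull of the Thue--Morse substitution $\theta:0\mapsto01,\ 1\mapsto10$, and let $\beta=\beta_{sd}$. The isometry $\iota$ of \S\ref{subsec:sd} takes droplets for $\omega^\dagger$ to dual droplets for $\omega$ and preserves their weights. Hence $G_n(\omega^\dagger)=-G_n(\omega)$. Let $m$ be the least odd positive integer with $2^{m-1}\geq n$. Each $\omega\in\Omega$ is a concatenation of the two blocks $\theta^m(0)$ and $\theta^m(1)$. As $m$ is odd, each block is unchanged when it is reversed and its letters are exchanged.

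For blocks $U$ and $U'$, let $s(U,U')$ be the sum of $G_n$ over the central $2^m$ positions of $UU'$. Then $s(U,U')=-s(U',U)$. Since there are only two blocks, the sum of $s$ over consecutive pairs in any concatenation telescopes to at most one term. So the ergodic sums of $G_n$ are bounded by $3\cdot2^m\|G_n\|_\infty\leq C(n+1)\e^{-n}$, and we again sum over $n$.
\end{proof}

\subsection{Removing the truncation: Proof of Theorem \ref{thm:persist}}
Take $\beta$ from Lemma \ref{lem:bounded}. The vertex set of a droplet $\Gamma$ is a union of at most $\|\Gamma\|$ disjoint horizontal segments. Up to an error $C\|\Gamma\|$, the sum of $g$ over $\Gamma$ is the sum of $G$ along these segments. Thus
\begin{equation}\label{eqn:g}
\Big|\sum_{e\in\Gamma}g(e)\Big|\leq C\|\Gamma\|,
\end{equation}
and the same holds for dual droplets.

We prove by induction on $|\Gamma|$ that $K(\Gamma)\leq\e^{-\tau\|\Gamma\|}$ for all primal and dual droplets. Every droplet in $\Gamma^{\circ\circ}$ or in $(\Gamma^\circ)^*$ has fewer edges than $\Gamma$. So, by the inductive hypothesis, both partition functions in the definition of $K(\Gamma)$ equal their truncated versions. For a primal droplet, (\ref{eqn:bulk}) and (\ref{eqn:g}) give
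\begin{align*}
\log K(\Gamma)&\leq-\frac{\|\Gamma\|}{12}\log q+b(\Gamma)+\sum_{e\in\Gamma^\circ}g^1(e)-\sum_{e\in\Gamma^{\circ\circ}}g^0(e)+C\|\Gamma\|\\
&\leq\Big(C'-\frac{\log q}{12}\Big)\|\Gamma\|.
\end{align*}
This is at most $-\tau\|\Gamma\|$ when $q\geq q_0(\Omega)$. For a dual droplet the computation is the same, with $-g$ in place of $g$.

A vertex which is connected to distance $n$ lies in an outer droplet with $\|\Gamma\|\geq n$. By (\ref{eqn:polymer}) and the counting bound, this has free probability at most $\sum_{j\geq n}C^j\e^{-\tau j}\leq4^{-n}$. The same bound holds for dual connections in the wired measure. The case $n=1$ gives the two bounds on edge probabilities.\qed

\section{Examples and Applications}\label{sec:ex}
\subsection{The folding sequences}\label{subsec:fold}
For $n\neq0$ write $n=2^km$ with $m$ odd. The \emph{paperfolding sequence} is given by $a_n=1$ if $m\equiv1\pmod4$ and $a_n=0$ otherwise. For $n\geq1$ it is the image of the fixed point of the primitive substitution
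$$A\mapsto AB,\quad B\mapsto CB,\quad C\mapsto AD,\quad D\mapsto CD$$
starting with $A$, under the map $A,B\mapsto1$ and $C,D\mapsto0$. For the \emph{three-folding sequence} write $n=3^km$ with $3\nmid m$, and put $a_n=0$ if $m\equiv1\pmod3$ and $a_n=1$ otherwise. For $n\geq1$ it is fixed by $0\mapsto010$, $1\mapsto011$. In each case the hull consists of the two-sided sequences all of whose words occur in $(a_n)_{n\geq1}$. By primitivity it is minimal and uniquely ergodic, and words of length $n$ recur with gaps at most $Cn$ \cite{DHS}.

Let $\omega^-$ and $\omega^+$ extend $(a_n)_{n\neq0}$ by the values $0$ and $1$ at the origin. Let $p=2$ or $p=3$ be the base. For fixed $m\geq1$ and $n\neq0$ we have $a_{mp^k+n}=a_n$ for all large $k$, while $a_{mp^k}=a_m$. So both $\omega^-$ and $\omega^+$ lie in the hull, and they form an ordered pair. Since $a_{-n}=1-a_n$, we have $(\omega^-)^\dagger=\omega^+$. By minimality the hull is invariant under $\dagger$.

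\subsection{Other substitutions}
The same argument gives an ordered pair for the \emph{period doubling sequence}, in which $a_n$ is the parity of the exponent of $2$ in $n$.

Next let $\theta$ be a primitive substitution of constant length on $\{0,1\}$ such that $\theta(0)\leq\theta(1)$ letter by letter, with strict inequality at some position other than the first and the last. Then $\theta^k(0)\leq\theta^k(1)$, and these words differ at a position whose distance from both ends tends to infinity with $k$. By compactness the hull contains an ordered pair, so Theorem \ref{thm:unique} applies. An example is $0\mapsto0001$, $1\mapsto0111$, whose fluctuations are of order $\sqrt n$.

\subsection{Codings of rotations: Proof of Corollary \ref{cor:kesten}}
The subshift $\Omega_{\alpha,\gamma}$ is minimal and uniquely ergodic. The equivalence of (2) and (3) is Kesten's theorem \cite{Kesten}, and (3) implies (1) by Theorem \ref{thm:persist}. Suppose that $\gamma\notin\Z\alpha+\Z$. Then the orbit of $0$ meets $\{0,\gamma\}$ only at time zero. So the coding of $x=0$ and the limit of the codings as $x\uparrow0$ differ only at the origin. They form an ordered pair, and (1) fails by Theorem \ref{thm:unique}.\qed

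\medskip
For instance, take $\alpha=(\sqrt5-1)/2$ and $q$ large. A weak modulation with $\gamma=\alpha$, which is the Fibonacci sequence, keeps the first order transition for every sequence in the hull. With $\gamma=1/2$, an arbitrarily weak modulation removes coexistence at all temperatures for a generic sequence.

\end{document}
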